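# Nonlinear theory for filtering chaotic multiscale systems with model error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study filtering of multiscale systems whose slow variables have no noise of their own and are driven by a fully coupled fast diffusion with time scale $\epsilon$. The averaged dynamics is arbitrary: it may be chaotic, non-hyperbolic or metastable. Under a nondegeneracy condition, we prove that one diffusion model for the slow variables alone is simultaneously nearly optimal for filtering and for equilibrium statistics. Over an infinite time horizon, the mean squared error of its filter exceeds that of the perfect-model filter by $O(\epsilon\log^2(1/\epsilon))$. Its invariant measure is within $O(\sqrt\epsilon)$ of the true one in Wasserstein distance. No stability of either filter is assumed.

The two goals make very different demands on the model. Every nondegenerate additive covariance inflation of order $\epsilon$ gives an asymptotically optimal filter, whereas the filter of the averaged model can lose the signal entirely. On the other hand, there are systems for which every uniformly small correction of Hasselmann's diffusion has its equilibrium in the wrong place. The model that meets both goals comes from regressing the increments of a nudged run on the state of that run.

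**Keywords:** data assimilation; multiscale systems; model error; stochastic parameterization; covariance inflation; relative entropy

## 1. Introduction

A filter for a multiscale system usually runs on a model that omits the fastest scales. The common remedies are to inflate the forecast covariance or to represent the missing scales by a stochastic parameterization. Berry and Harlim [6] asked whether one parameterization can give both optimal filtering and correct equilibrium statistics. They proved that it can, to higher order in the scale gap, for a two-dimensional linear system. For nonlinear systems they gave a moment closure analysis of a test model, assuming stable filters, and experiments on the two-layer Lorenz-96 model.

Rigorous nonlinear results have concentrated on the filter of the averaged model, which converges at rate $\sqrt\epsilon$ on bounded time intervals [5, 16]. Bounds over an infinite horizon usually combine a one-step error with a rate at which the filter forgets its past [7, 12]. Neither approach covers the long-time behaviour of a slow equation with no noise of its own, as in the Lorenz-96 experiments. The averaged model is then deterministic, and the noise that should be added to it vanishes with $\epsilon$, so the usual mixing constants degenerate. Filter stability is known for uniformly hyperbolic deterministic signals [19], but we know of no estimate uniform in $\epsilon$ for a general flow. Accuracy theorems for chaotic signals [21, 22] bound the error in terms of the observation noise and do not identify the optimal error.

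Outside data assimilation, the standard model for this regime is Hasselmann's small-noise diffusion [15], justified on bounded intervals for fully coupled diffusions in [4]. For a scalar slow variable driven by an expanding map, a block coupling reaches polynomially long times [8]. Uniform-in-time diffusion approximations are available for dissipative limits [26]. However, Hasselmann's diffusion does not capture the large deviations that govern transitions between attractors [17].

We address the following questions.

1. For arbitrary averaged dynamics, can one reduced model give both a nearly optimal filter over an infinite horizon and the correct equilibrium statistics?
2. What does each goal require of the parameterization?
3. What kind of fitting achieves both?

Our prototype problem is
$$
dx=f(x,y)\,dt,\qquad dy=\frac1\epsilon g(x,y)\,dt+\frac1{\sqrt\epsilon}\beta(x,y)\,dB,\qquad dz=h(x)\,dt+\sqrt R\,dV. \tag{1.1}
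$$
Here $x\in\mathbb T^d$, $y\in\mathbb T^m$, $R>0$, and $h$ is vector-valued. The Wiener processes $B,V$ and the initial state are independent. We make two assumptions.

**I)** The functions $f,g,\beta,h$ are smooth, and $\beta\beta^\top$ is positive definite.

For frozen $x$, the fast generator $\mathcal L_x$ (with $\epsilon=1$) then has a unique invariant law $p_x$. Its Poisson equation with smooth centred data has a centred solution that is smooth in $(x,y)$. Put
$$
\bar f(x)=\int f(x,y)\,p_x(dy),\qquad -\mathcal L_x\chi=f-\bar f,\qquad G=D_y\chi\,\beta,\qquad a(x)=\int GG^\top p_x(dy). \tag{1.2}
$$

**II)** The Green–Kubo matrix $a(x)$ is positive definite for every $x$.

Nothing is assumed about the flow of $\bar f$, and the observation may be partial. A dissipative system on $\mathbb R^d$, such as Lorenz-96 with bounded fast forcing, fits this setting once its absorbing ball is placed in a large torus. Hasselmann's model is
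$$
dX=\bar f(X)\,dt+\sqrt\epsilon\,a(X)^{1/2}\,dW. \tag{1.3}
$$

Section 2 develops a theory that needs no scale separation and answers question 3. Section 3 applies it to (1.1), and our main result, Theorem 3.2, answers question 1. Theorem 3.3 and the test models of Section 4 answer question 2. Section 5 discusses the limits of the results. Detailed proofs are in the appendices.

## 2. Nonlinear theory

In this section the truth $x$ is any continuous process on $\mathbb T^d$, observed as in (1.1). Reduced models have the form
$$
dX=b(X)\,dt+s(X)\,dW,\qquad ss^\top\ge\lambda I,\quad \lambda>0, \tag{2.1}
$$
where $b$ is bounded and measurable and $s$ is a Lipschitz $d\times d$ matrix. By Girsanov's theorem, (2.1) has a unique weak solution.

Let $\hat\pi_t$ be the conditional law of $x_t$ given the observations up to time $t$. Let $\tilde\pi_t$ be the Bayesian filter of (2.1), evaluated on the same true observations. Write $\hat h_t,\tilde h_t$ for the means of $h$ under these laws, and $\hat S_t,\tilde S_t$ for its covariances. Define
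$$
\langle\Phi\rangle=\limsup_{T\to\infty}\frac1T\int_0^T\mathbb E\,\Phi_t\,dt,\qquad \Delta=\big\langle|\hat h-\tilde h|^2\big\rangle .
$$
Since $\mathbb E|h(x_t)-\tilde h_t|^2=\mathbb E|h(x_t)-\hat h_t|^2+\mathbb E|\hat h_t-\tilde h_t|^2$, the number $\Delta$ is the long-run *excess mean squared error* caused by model error.

Below, $|x-x'|$ is distance on the torus, $\|\cdot\|_q$ is the $L^q$ norm of a random variable, and $\mathcal W_q$ is Wasserstein distance. Matrices carry the Hilbert–Schmidt norm, and $L_h$ denotes the Lipschitz constant of $h$.

### (a) A filter bound without filter stability

Nearby chaotic trajectories separate quickly, but little effort is needed to keep them together. We therefore measure model error by that effort.

**Definition 2.1 (Nudged run).** A *nudged run* of (2.1) is a process $X$, defined jointly with a copy of $x$, such that
$$
dX=\big(b(X)+v_t\big)\,dt+s(X)\,dW .
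$$
Here $W$ is a Wiener process in a filtration for which $X$ and $v$ are progressively measurable, and $\mathbb E\int_0^T|v|^2dt<\infty$ for all $T$. Its *cost* $\mathcal H$ and *distance* $\rho$ are given by
$$
\mathcal H=\big\langle|s(X)^{-1}v|^2\big\rangle,\qquad \rho^2=\big\langle|X-x|^2\big\rangle .
$$

The truth need not be adapted to this filtration. The run is used only in the analysis, and the filter never sees it.

**Theorem 2.1.** *For every nudged run, the filter of (2.1) started from the law of $X_0$ satisfies*
$$
\Delta\le R\,\mathcal H+L_h^2\rho^2 .
$$

The proof (Appendix A) starts from the known identity between mismatched filtering error and relative entropy [9, 25]. The distance term is a coupling bound for Gaussian channels of the kind used in [20].

Optimality in the sense of [6] also concerns the covariance estimate. This follows from optimality of the mean.

**Proposition 2.2.** *Suppose that $|\dot x|$, $|b|$ and $|s|$ are at most $K_0$. Then*
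$$
\big\langle|\hat S-\tilde S|^2\big\rangle\le C\sqrt\Delta,
$$
*where $C$ depends only on $K_0,h,R$. If $h$ is injective, then $\langle\mathcal W_1(\hat\pi,\tilde\pi)\rangle\to0$ along every such family of problems with $K_0,h,R$ fixed and $\Delta\to0$.*

### (b) Fitting the equilibrium statistics at no cost to the filter bound

A good filter need not come with a good equilibrium, as Section 4 shows. The next theorem repairs the equilibrium while preserving the bound of Theorem 2.1.

**Theorem 2.3.** *Let $x$ be stationary with marginal law $\mu$, and let $b$ be continuous. Suppose that (2.1) has a nudged run with $|v|\le K_0$, cost $\mathcal H$ and distance $\rho$. Then there is a measurable vector field $\bar v$, with $|\bar v|\le K_0$, such that*
$$
dX^*=(b+\bar v)(X^*)\,dt+s(X^*)\,dW \tag{2.2}
$$
*has a unique invariant law $\nu$ and the following properties.*

1. *For every $h$ and $R$, the filter of (2.2) started from $\nu$ satisfies $\Delta\le R\mathcal H+L_h^2\rho^2$.*
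2. *$\mathcal W_2(\mu,\nu)\le\rho$ and $\int|s^{-1}\bar v|^2d\nu\le\mathcal H$.*
3. *Let $X^*$ be stationary, let $t_1,\dots,t_n\in[0,T]$, and let $F:(\mathbb T^d)^n\to[0,1]$ be $L_F$-Lipschitz in each argument. Then*
$$
\big|\mathbb EF(x_{t_1},\dots,x_{t_n})-\mathbb EF(X^*_{t_1},\dots,X^*_{t_n})\big|\le nL_F\rho+\tfrac12\sqrt{\mathcal HT}.
$$

The correction is $\bar v(X)=\mathbb E[v\mid X]$, computed in a stationary version of the run (Appendix B). This one regression does two things. It is a Markovian projection in the sense of Gyöngy [14], so it reproduces the one-time law of the run. It is also an orthogonal projection, so it cannot increase the cost.

Learning corrections from nudging or analysis increments is established practice [2, 24]. Theorem 2.3 gives a guarantee for it when the regression is on the state of the stochastic run itself.

### (c) From one forecast step to an infinite horizon

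Let $b$ and $s$ have Lipschitz constants $L_b$ and $L_s$. Let $\phi_t$ be the flow of $b$, and let $Q_\tau$ be the transition kernel of (2.1) over time $\tau$. A *skeleton* is any sequence of $\mathbb T^d$-valued random variables $\xi_k$ defined jointly with $x$, for example $\xi_k=x_{k\tau}$. Set
$$
w^2=\sup_k\mathbb E\,\mathcal W_2^2\big(\mathrm{Law}(\xi_{k+1}\mid\xi_0,\dots,\xi_k),\,Q_\tau(\xi_k,\cdot)\big),\qquad
r^2=\sup_{k,\;t\le\tau}\mathbb E|x_{k\tau+t}-\phi_t(\xi_k)|^2 .
$$
Thus $w$ is the error in distribution of a single forecast step.

**Theorem 2.4.** *Suppose that $L_b\tau\le1$ and $L_s^2\tau\le1/5$. For every initial law, (2.1) has a nudged run with*
$$
|v|\le2\|b\|_\infty+\frac{\operatorname{diam}\mathbb T^d}{\tau},\qquad \mathcal H\le\frac{25\,w^2}{\lambda\tau^2},\qquad \rho\le3w+3\|s\|_\infty\sqrt\tau+r .
$$

The run follows a forecast launched from $\xi_k$ and uses each block to remove the error left by the previous block (Appendix C). Errors therefore do not accumulate, whatever the Lyapunov exponents are.

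## 3. Stochastic parameterizations for the multiscale problem

Throughout this section we assume I) and II), and write $\ell=\log(1/\epsilon)$.

### (a) A parameterization that meets both goals

We need an estimate over a single forecast step. Lift the slow variable to $\mathbb R^d$, let $\phi_t$ be the flow of $\bar f$, and for $\tau>0$ put
$$
\bar x_t=\phi_t(x_0),\qquad \Gamma_t=D\phi_{\tau-t}(\bar x_t),\qquad \Sigma=\int_0^\tau\Gamma_t\,a(\bar x_t)\,\Gamma_t^\top dt .
$$

**Lemma 3.1.** *There is a constant $C$ such that, with $K=Ce^{C\tau}$, for every initial point $(x_0,y_0)$ and every $\epsilon\le1/e$,*
$$
\sup_{t\le\tau}\|x_t-\bar x_t\|_4\le K\sqrt\epsilon,\qquad \mathcal W_2\big(\mathrm{Law}(x_\tau),\,\mathcal N(\bar x_\tau,\epsilon\Sigma)\big)\le K\epsilon\ell .
$$
*The same bounds hold for the solution of (1.3) started at $x_0$.*

The proof is in Appendix D. We can now state the main result.

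**Theorem 3.2.** *There are $C,\epsilon_0>0$, independent of $R$, such that the following hold for $\epsilon\le\epsilon_0$.*

*(a) For any initial laws of the truth and of the reduced filter, Hasselmann's model (1.3) satisfies*
$$
\Delta\le C\epsilon\,(1+R\ell^2).
$$

*(b) Let (1.1) be stationary, with slow marginal $\mu_\epsilon$. There is a measurable vector field $\bar v_\epsilon$, independent of $h$ and $R$, such that*
$$
dX^*=\big(\bar f+\bar v_\epsilon\big)(X^*)\,dt+\sqrt\epsilon\,a(X^*)^{1/2}dW \tag{3.1}
$$
*has a unique invariant law $\nu_\epsilon$ and, with its filter started from $\nu_\epsilon$, satisfies both*
$$
\Delta\le C\epsilon\,(1+R\ell^2)\qquad\text{and}\qquad \mathcal W_2(\mu_\epsilon,\nu_\epsilon)\le C\sqrt\epsilon .
$$
*The multi-time statistics in Theorem 2.3(3) agree up to $C(nL_F\sqrt\epsilon+\ell\sqrt{\epsilon T})$. Moreover, $|\bar v_\epsilon|\le C$ and $\int|\bar v_\epsilon|^2d\nu_\epsilon\le C\epsilon^2\ell^2$.*

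*(c) For fixed $R$, both filters satisfy $\langle|\hat S-\tilde S|^2\rangle=O(\sqrt\epsilon\,\ell)$. If $h$ is injective, then $\langle\mathcal W_1(\hat\pi,\tilde\pi)\rangle\to0$ as $\epsilon\to0$.*

*Proof.* Fix $\tau\le1$ with $L_{\bar f}\tau\le1$, and take $\xi_k=x_{k\tau}$. For (1.3) we have $\lambda\ge c\epsilon$ and $L_s^2+\|s\|_\infty^2\le C\epsilon$, so Theorem 2.4 applies for small $\epsilon$.

By the Markov property, the conditional law of $\xi_{k+1}$ is a mixture, over $y_{k\tau}$, of the laws in Lemma 3.1. Convexity of $\mathcal W_2^2$ gives $w\le C\epsilon\ell$, and the lemma also gives $r\le C\sqrt\epsilon$. Hence there is a nudged run with
$$
|v|\le C,\qquad \mathcal H\le C\epsilon\ell^2,\qquad \rho^2\le C\epsilon .
$$
Theorem 2.1 gives (a), Theorem 2.3 gives (b), and Proposition 2.2 gives (c). ∎

For chaotic averaged dynamics, neither filter's error is expected to vanish with $\epsilon$. The theorem compares the two errors without computing either. Part (b) also shows that time correlations are reproduced up to lags of order $o(1/(\epsilon\ell^2))$, far beyond the logarithmic time over which a chaotic trajectory can be predicted.

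### (b) The role of additive inflation

The matrix $a(x)$ is rarely known in practice. For filtering, any constant guess of the right order is enough.

**Theorem 3.3.** *Let $\sigma_0$ be any fixed invertible matrix. For any initial laws and all small $\epsilon$, the model*
$$
dX=\bar f(X)\,dt+\sqrt\epsilon\,\sigma_0\,dW
$$
*satisfies $\Delta\le C/\log(1/\epsilon)$, where $C$ depends on $R$ and $\sigma_0$ but not on $\epsilon$.*

The wrong noise shape can be corrected at a bounded cost per block, and blocks can be taken of length proportional to $\ell$ (Appendix C). This is consistent with the large benefit of additive noise in the Lorenz-96 experiments of [6].

## 4. Three test models

These examples have $d=m=1$, with both variables in $\mathbb R/2\pi\mathbb Z$, and satisfy I) and II). The observation noise $R$ is fixed. Proofs are in Appendix E.

### (a) The averaged filter can lose the signal

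Consider
$$
dx=c(x)\cos y\,dt,\qquad dy=\sqrt{2/\epsilon}\,dB, \tag{4.1}
$$
with $c>0$ smooth. Here $\bar f=0$ and $a=c^2$. Start the truth from its invariant density, which is proportional to $1/c(x)$.

**Proposition 4.1.** *Let $c=1$ and $h(x)=(\cos x,\sin x)$. The optimal filter has long-run mean squared error $O(\sqrt\epsilon)$. The mean squared error of the filter of the averaged model $dX=0$, with uniform prior, tends to $2$ as $t\to\infty$, for every $\epsilon$.*

Ignoring the observations would give error $1$. The finite-time convergence of the averaged filter therefore does not extend to an infinite horizon.

### (b) The order $\epsilon$ cannot be improved for Hasselmann's model

**Proposition 4.2.** *In (4.1), let $c$ be nonconstant and take $h=c$. There is $c_0>0$ such that the filter of (1.3) has $\Delta\ge c_0\epsilon$ for all $\epsilon\le1$.*

Thus Theorem 3.2(a) is sharp up to the factor $\ell^2$.

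### (c) Uniformly small corrections can miss the equilibrium

Consider the following one-dimensional version of the fibre lay-down model [13]:
$$
dx=\cos y\,dt,\qquad dy=\frac1\epsilon U'(x)\sin y\,dt+\sqrt{2/\epsilon}\,dB . \tag{4.2}
$$
It has an invariant density proportional to $e^{-U(x)/\epsilon}$. Let $\mu_\epsilon$ be the slow marginal of this law.

**Theorem 4.3.** *There is a smooth $U$ for which $\mu_\epsilon\to\delta_0$ and the following holds. If $b_\epsilon\to\bar f$ and $a_\epsilon\to a$ uniformly, with $a_\epsilon$ Lipschitz, then the invariant law of $dX=b_\epsilon\,dt+\sqrt{\epsilon a_\epsilon}\,dW$ converges to $\delta_\pi$.*

The mechanism is the mismatch of large deviations discussed in [17]. In this example Hasselmann's model filters nearly optimally, yet its equilibrium lies in the wrong well. Adding finitely many terms of an expansion in powers of $\epsilon$ to its coefficients cannot repair this.

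The successful correction $\bar v_\epsilon$ of Theorem 3.2 therefore does not tend to zero uniformly, although it is $O(\epsilon\ell)$ in $L^2(\nu_\epsilon)$. It must be of order one on states that are rarely visited. This explains why such a parameterization is hard to learn from a short record.

## 5. Summary and discussion

Under assumptions I) and II), the first question of Berry and Harlim has a positive answer for (1.1), whatever the averaged dynamics. Filtering needs only the averaged drift and noise of the right order. Equilibrium statistics can depend on rare events that no expansion of the coefficients detects. One regression of nudging increments meets both needs.

The results have several limits.

- The filter estimates are long-time averages. Under partial observation they concern the observed quantities $h(x)$.
- The bounds are additive. They say little when both errors are already $O(\epsilon)$, as near a globally attracting fixed point.
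- We do not know whether the logarithms in Theorem 3.2, or the rate in Theorem 3.3, can be improved.
- The correction $\bar v_\epsilon$ is only bounded and measurable, and its construction uses optimal couplings. We give no sampling guarantee for estimating it.
- Section 2 applies to deterministic truths, but Lemma 3.1 needs elliptic fast noise on a compact space. The deterministic two-layer Lorenz-96 model is therefore not covered by Section 3.

For deterministic fast dynamics, Theorem 2.4 reduces asymptotic optimality of the filter to the finite-time estimates $w=o(\sqrt\epsilon)$ and $r=o(1)$. No long-time information about the system is needed.

## Appendix A. Proofs of Theorem 2.1 and Proposition 2.2

*Proof of Theorem 2.1.* Fix $T$, and write $\mathcal D$ for relative entropy. Let $\mathbb P^z$ and $\mathbb Q^z$ be the laws of the observations on $[0,T]$ under the truth and under (2.1). By the innovations formula for likelihoods [18, Ch. 7], the density of $\mathbb P^z$ relative to the law of $\sqrt RV$ is
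$$
\exp\Big(\frac1R\int_0^T\hat h\cdot dz-\frac1{2R}\int_0^T|\hat h|^2dt\Big).
$$
The same formula with $\tilde h$ gives the density of $\mathbb Q^z$. Under the truth, $dz=\hat h\,dt+\sqrt R\,d\hat V$, where $\hat V$ is a Wiener process. Hence
$$
\mathcal D(\mathbb P^z\|\mathbb Q^z)=\frac1{2R}\,\mathbb E\int_0^T|\hat h-\tilde h|^2dt . \tag{A.1}
$$

Let $\mathbb Q'$ and $\mathbb Q$ be the path laws of the nudged run and of (2.1), with the same initial law. Then
$$
\mathcal D(\mathbb Q'\|\mathbb Q)\le\frac12\,\mathbb E\int_0^T|s(X)^{-1}v|^2dt . \tag{A.2}
$$
Indeed, switch off the nudging when $\int|s^{-1}v|^2dt$ reaches $n$, and apply Girsanov's theorem and weak uniqueness. Then let $n\to\infty$, using lower semicontinuity of $\mathcal D$.

Let $k(X,dx)$ be the conditional law of the true path given the run, extended arbitrarily on a $\mathbb Q'$-null set. Let $\mathbb W_x$ be the law of $\int_0^\cdot h(x_t)dt+\sqrt RV$. The two measures
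$$
\mathbb Q'(dX)\,k(X,dx)\,\mathbb W_x(dz)\qquad\text{and}\qquad \mathbb Q(dX)\,k(X,dx)\,\mathbb W_X(dz)
$$
have $z$-marginals $\mathbb P^z$ and $\mathbb Q^z$. Data processing, the chain rule and the Cameron–Martin formula give
$$
\mathcal D(\mathbb P^z\|\mathbb Q^z)\le\mathcal D(\mathbb Q'\|\mathbb Q)+\frac1{2R}\,\mathbb E\int_0^T|h(x_t)-h(X_t)|^2dt .
$$
Insert (A.1) and (A.2), multiply by $2R/T$, and let $T\to\infty$. ∎

*Proof of Proposition 2.2.* For smooth $\varphi$, put
$$
\delta_t(\varphi)=\hat\pi_t(\varphi)-\tilde\pi_t(\varphi),\qquad c_t(\varphi)=\mathrm{Cov}_{\hat\pi_t}(\varphi,h)-\mathrm{Cov}_{\tilde\pi_t}(\varphi,h).
$$
The filtering equation [3, 18] for $\tilde\pi$ also holds under $\mathbb P^z$, which is equivalent to $\mathbb Q^z$ on finite horizons. Subtract it from the equation for $\hat\pi$ and substitute $dz=\hat h\,dt+\sqrt R\,d\hat V$. This gives
$$
d\delta_t(\varphi)=\theta_t\,dt+R^{-1/2}c_t(\varphi)\cdot d\hat V,\qquad |\theta_t|\le C_\varphi,
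$$
where $C_\varphi$ depends only on $\varphi,K_0,h,R$. Apply Itô's formula to the bounded process $\delta_t(\varphi)^2$ and average in time:
$$
\big\langle|c(\varphi)|^2\big\rangle\le2RC_\varphi\big\langle\delta(\varphi)^2\big\rangle^{1/2}. \tag{A.3}
$$
Taking $\varphi=h_i$ proves the covariance bound.

Next,
$$
\delta(\varphi h)=c(\varphi)+\delta(\varphi)\hat h+\tilde\pi(\varphi)(\hat h-\tilde h).
$$
By (A.3) and induction on the degree, $\Delta\to0$ implies $\langle\delta(\varphi)^2\rangle\to0$ for every polynomial $\varphi$ in $h$. If $h$ is injective, these polynomials are dense in $C(\mathbb T^d)$. The 1-Lipschitz functions vanishing at a fixed point form a compact set, so finitely many polynomials approximate all of them to any prescribed accuracy. The claim about $\mathcal W_1$ follows by duality. ∎

## Appendix B. Proof of Theorem 2.3

**Step 1: a stationary run.** Put $A_t=\int_0^tv\,dt'$. Consider the laws of
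$$
(x_{\theta+t},\,X_{\theta+t},\,A_{\theta+t}-A_\theta)_{t\ge0},
$$
where $\theta$ is independent and uniform on $[0,n]$. They are tight: the first component has a fixed law, the second has bounded coefficients, and the third is $K_0$-Lipschitz. Take a limit point as $n\to\infty$, and denote it again by $(x,X,A)$. It is invariant under time shifts, and $x$ has the true law.

Let $\mathcal L$ be the generator of (2.1). For smooth $\varphi$, the expression
$$
\varphi(X_t)-\int_0^t\mathcal L\varphi(X)\,dt'-\int_0^t\nabla\varphi(X)\cdot dA \tag{B.1}
$$
is a bounded continuous functional of $(X,A)$ when $A$ ranges over $K_0$-Lipschitz paths. Its martingale property in the filtration of $(X,A)$ therefore passes to the limit.

Define $v_t$ componentwise as $\limsup_j j(A_t-A_{t-1/j})$. Since $s$ is invertible, (B.1) shows that $X$ is a nudged run with nudging $v$. The law of $(x_t,X_t,v_t)$ is the same for all $t>0$. The functional $\int_0^1|s(X)^{-1}\dot A|^2dt$ is lower semicontinuous, and $\int_0^1|X-x|^2dt$ is continuous. Consequently,
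$$
\mathbb E|s(X_t)^{-1}v_t|^2\le\mathcal H,\qquad \mathbb E|X_t-x_t|^2\le\rho^2 . \tag{B.2}
$$

**Step 2: the invariant law.** Let $\nu$ be the law of $X_t$, and put $\bar v(X_t)=\mathbb E[v_t\mid X_t]$. Taking expectations in (B.1) gives
$$
\int(\mathcal L\varphi+\bar v\cdot\nabla\varphi)\,d\nu=0
$$
for all smooth $\varphi$.

The superposition principle [10] states that a weakly continuous probability solution of a Fokker–Planck equation with bounded measurable coefficients is the family of marginals of a solution of the martingale problem. It applies to the torus through an embedding in Euclidean space. Together with weak uniqueness, it shows that $\nu$ is invariant for (2.2).

By ellipticity and Girsanov's theorem, all transition probabilities of (2.2) are equivalent to Lebesgue measure. The invariant law is therefore unique.

**Step 3: the estimates.** The same process $X$ is a nudged run of (2.2), with nudging $v-\bar v(X)$ and initial law $\nu$. Since $s(X_t)^{-1}$ is a function of $X_t$,
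$$
\mathbb E\big|s(X_t)^{-1}(v_t-\bar v(X_t))\big|^2+\int|s^{-1}\bar v|^2d\nu=\mathbb E|s(X_t)^{-1}v_t|^2\le\mathcal H .
$$
Theorem 2.1 now gives part 1. This identity and (B.2) give part 2.

For part 3, replacing $x$ by $X$ changes $\mathbb EF$ by at most $nL_F\rho$. By (A.2), the law of $X$ on $[0,T]$ has entropy at most $\mathcal HT/2$ relative to that of $X^*$. Pinsker's inequality bounds their total variation distance by $\frac12\sqrt{\mathcal HT}$. ∎

## Appendix C. Construction of nudged runs

*Proof of Theorem 2.4.* Draw $\xi_0$ and $X_0$ independently. We construct the skeleton and the noise one block at a time. Given everything up to time $k\tau$, draw $(\xi_{k+1},\omega^k)$ from a law that depends only on $\xi_0,\dots,\xi_k$ and has these properties:

- $\xi_{k+1}$ has its true conditional law;
- $\omega^k$ is a Wiener path on $[0,\tau]$;
- if $Y$ solves (2.1) from $\xi_k$ with noise $\omega^k$, then $(\xi_{k+1},Y_\tau)$ is an optimal coupling for $\mathcal W_2$.

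To obtain this law, select an optimal coupling measurably [23, Cor. 5.22], and then draw $\omega^k$ conditionally on $Y_\tau$.

Concatenate the $\omega^k$ to form $W$. Consider the filtration generated by $X_0$, by $W$ up to time $t$, and by the $\xi_j$ with $j\tau\le t$. Each $\omega^k$ is independent of the information available at time $k\tau$, and $\xi_{k+1}$ is revealed only at the end of the block. Hence $W$ is a Wiener process in this filtration. Finally, draw $x$ from its conditional law given the whole skeleton.

Let $e_k\in\mathbb R^d$ be a shortest vector representing $X_{k\tau}-\xi_k$. On block $k$, with time measured from its start, define
$$
dX=\big(b(Y)-e_k/\tau\big)\,dt+s(X)\,dW .
$$
This is a nudged run with $v=b(Y)-b(X)-e_k/\tau$, which obeys the stated uniform bound. The lifted difference $\zeta=X-Y$ satisfies
$$
\zeta_t=(1-t/\tau)\,e_k+\int_0^t\big(s(X)-s(Y)\big)\,dW .
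$$
Itô's isometry, Gronwall's lemma and $L_s^2\tau\le1/5$ give
$$
\|\zeta_t\|_2^2\le e^{1/5}\|e_k\|_2^2,\qquad \|\zeta_\tau\|_2^2\le\tfrac15e^{1/5}\|e_k\|_2^2\le\tfrac14\|e_k\|_2^2 .
$$
Thus $\|e_{k+1}\|_2\le\frac12\|e_k\|_2+w$, and so $\limsup_k\|e_k\|_2\le2w$.

Since $L_b\tau\le1$, we have
$$
\|v_t\|_2\le(e^{1/10}+1)\|e_k\|_2/\tau,
$$
which gives the bound on $\mathcal H$. Gronwall's lemma also gives $\|Y_t-\phi_t(\xi_k)\|_2\le e\|s\|_\infty\sqrt\tau$. The triangle inequality through $Y_t$ and $\phi_t(\xi_k)$ gives the bound on $\rho$. ∎

*Proof of Theorem 3.3.* Take $\xi_k=x_{k\tau}$, with $\tau\ge1$ to be chosen. Let $K$ denote constants of the form $Ce^{C\tau}$. For a block starting at $\xi_k$, use the notation of Lemma 3.1 and put
$$
\mathcal I(\omega)=\int_0^\tau\Gamma_t\sigma_0\,d\omega_t,\qquad \Sigma'=\int_0^\tau\Gamma_t\sigma_0\sigma_0^\top\Gamma_t^\top dt .
$$
Choose $\kappa\ge1$ with $\kappa^{-1}\sigma_0\sigma_0^\top\le a\le\kappa\sigma_0\sigma_0^\top$. Then $\kappa^{-1}\Sigma'\le\Sigma\le\kappa\Sigma'$ for every $\tau$.

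Under Wiener measure $\gamma$, the vector $\mathcal I$ has law $\mathcal N(0,\Sigma')$. Let $\gamma'$ give it law $\mathcal N(0,\Sigma)$, keeping the conditional law of $\omega$ given $\mathcal I$. Then $\gamma'$ is centred Gaussian, its covariance is at most $\kappa$ times that of $\gamma$, and
$$
\mathcal D(\gamma'\|\gamma)=\mathcal D\big(\mathcal N(0,\Sigma)\,\|\,\mathcal N(0,\Sigma')\big)\le d\kappa .
$$
Föllmer's representation [11] states that under a law $\gamma'$ of finite relative entropy, $d\omega=dW+u\,dt$, where $W$ is a Wiener process in the filtration of $\omega$, the drift $u$ is adapted, and $\mathbb E\int_0^\tau|u|^2dt=2\mathcal D(\gamma'\|\gamma)$.

Repeat the block construction with $\omega^k\sim\gamma'$. By Lemma 3.1, we can couple so that
$$
\|\xi_{k+1}-\bar x_\tau-\sqrt\epsilon\,\mathcal I(\omega^k)\|_2\le K\epsilon\ell .
$$
As before, the concatenated $W$ is a Wiener process in the block filtration.

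Let $Y_t=\xi_k+\int_0^t\bar f(Y)\,dt'+\sqrt\epsilon\,\sigma_0\omega^k_t$. The covariance bound on $\gamma'$ and Gronwall's lemma give $\|Y_t-\bar x_t\|_4\le K\sqrt\epsilon$. Linearizing about $\bar x$ then gives
$$
\|Y_\tau-\bar x_\tau-\sqrt\epsilon\,\mathcal I(\omega^k)\|_2\le K\epsilon .
$$

With $e_k$ as before, set $X_t=Y_t+(1-t/\tau)e_k$. Since $X_\tau=Y_\tau$, we have $\|e_k\|_2\le K\epsilon\ell$ for $k\ge1$. The nudging is
$$
v=\sqrt\epsilon\,\sigma_0u+\bar f(Y)-\bar f(X)-e_k/\tau,
$$
and therefore
$$
\mathcal H\le\frac{4d\kappa}{\tau}+K\epsilon\ell^2,\qquad \rho^2\le K\epsilon\ell^2 .
$$
Choose $\tau=c\ell$, with $c$ small enough that $K\le C\epsilon^{-1/2}$, and apply Theorem 2.1. ∎

## Appendix D. Proof of Lemma 3.1

Constants $K$ may change from line to line but keep the form $Ce^{C\tau}$.

**Step 1: reduction to a martingale.** By (1.2) and Itô's formula,
$$
d\big(x+\epsilon\chi(x,y)\big)=\big(\bar f(x)+\epsilon D_x\chi\,f\big)\,dt+\sqrt\epsilon\,G\,dB .
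$$
The Burkholder–Davis–Gundy inequality and Gronwall's lemma give $\|x_t-\bar x_t\|_4\le K\sqrt\epsilon$. The process $\eta=x+\epsilon\chi-\bar x$ satisfies
$$
d\eta=\big[D\bar f(\bar x)\eta+O(\epsilon+|x-\bar x|^2)\big]dt+\sqrt\epsilon\,G\,dB .
$$
Variation of constants yields
$$
\|x_\tau-\bar x_\tau-\sqrt\epsilon\,M_\tau\|_2\le K\epsilon,\qquad M_t=\int_0^t\Gamma_{t'}G(x_{t'},y_{t'})\,dB_{t'} .
$$

The same argument applies to (1.3), with the martingale $\int\Gamma\,a(X)^{1/2}dW$. Replacing $a(X)$ by $a(\bar x)$ changes this martingale by at most $K\sqrt\epsilon$ in $L^2$ and makes it Gaussian. This proves the claims for (1.3). It remains to prove
$$
\mathcal W_2\big(\mathrm{Law}(M_\tau),\mathcal N(0,\Sigma)\big)\le K\sqrt\epsilon\,\ell . \tag{D.1}
$$

**Step 2: an interpolation.** We use a continuous version of the Gaussian replacement argument in [27]. A corrector in the Gaussian covariance absorbs the fast oscillations of $GG^\top$.

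Let the symmetric matrix $\Theta$ solve $-\mathcal L_x\Theta=GG^\top-a$, and put $\kappa_1=1+\sup|\Theta|$. Define
$$
P_t=\int_t^\tau\Gamma_{t'}a(\bar x_{t'})\Gamma_{t'}^\top dt'+\epsilon\,\Gamma_t\big(\Theta(x_t,y_t)+\kappa_1I\big)\Gamma_t^\top .
$$
By II), $P_t\ge K^{-1}\lambda_tI$, where $\lambda_t=\tau-t+\epsilon$. Let $m_t^j$ be the columns of $\Gamma_tG(x_t,y_t)$. Itô's formula gives
$$
dM=\sum_jm^j\,dB^j,\qquad dP=\Big(\mathcal E-\sum_jm^j\otimes m^j\Big)dt+\sqrt\epsilon\sum_jN^j\,dB^j .
$$
Here $|m^j|+|N^j|\le K$ and $\mathcal E=\Gamma(a(x)-a(\bar x))\Gamma^\top+O(K\epsilon)$. In particular, $\|\mathcal E_t\|_2\le K\sqrt\epsilon$.

Let $Z$ be an independent standard Gaussian vector, and put $\Xi_t=M_t+P_t^{1/2}Z$. For $\psi\in C_c^\infty(\mathbb R^d)$, define $u(M,P)=\mathbb E\psi(M+P^{1/2}Z)$. The derivative of $u$ in $P$ along a symmetric matrix $N$ is $\frac12N:\nabla^2u$, where $\nabla$ acts on $M$. Thus the leading second-order terms in Itô's formula cancel, leaving
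$$
\frac d{dt}\mathbb E\psi(\Xi_t)=\mathbb E\Big[\frac12\mathcal E:\nabla^2u+\frac{\sqrt\epsilon}2\sum_j(m^j\otimes N^j):\nabla^3u+\frac\epsilon8\sum_j(N^j\otimes N^j):\nabla^4u\Big].
$$

**Step 3: the speed of the interpolation.** Gaussian integration by parts gives
$$
\nabla^{k+1}u(M,P)=\mathbb E\big[\nabla\psi(M+P^{1/2}Z)\otimes(P^{-1/2})^{\otimes k}H_k(Z)\big],
$$
where $H_k$ is the Hermite tensor of order $k$. Hence
$$
\frac d{dt}\mathbb E\psi(\Xi_t)=\mathbb E[\nabla\psi(\Xi_t)\cdot\mathcal V_t]
$$
for a random vector $\mathcal V_t$ that does not depend on $\psi$ and satisfies
$$
\|\mathcal V_t\|_2\le K\big(\sqrt\epsilon\,\lambda_t^{-1/2}+\sqrt\epsilon\,\lambda_t^{-1}+\epsilon\,\lambda_t^{-3/2}\big)\le K\sqrt\epsilon/\lambda_t .
$$

The laws of $\Xi_t$ therefore solve a continuity equation with velocity $\mathbb E[\mathcal V_t\mid\Xi_t]$. The $\mathcal W_2$-speed of a weakly continuous solution is at most the $L^2$ norm of its velocity [1, Thm. 8.3.1]. It follows that
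$$
\mathcal W_2\big(\mathrm{Law}(\Xi_0),\mathrm{Law}(\Xi_\tau)\big)\le K\sqrt\epsilon\,\log(1+\tau/\epsilon)\le K\sqrt\epsilon\,\ell .
$$
Finally, $\Xi_0\sim\mathcal N(0,P_0)$ with $0\le P_0-\Sigma\le K\epsilon I$, and $\|\Xi_\tau-M_\tau\|_2\le K\sqrt\epsilon$. This proves (D.1). ∎

## Appendix E. Analysis of the test models

Write $\alpha(p)=I_1(p)/I_0(p)$ for the ratio of modified Bessel functions. It is the mean of $\cos y$ under the density proportional to $e^{p\cos y}$.

*Proof of Proposition 4.1.* The process $x+\epsilon\cos y$ is a martingale with bracket at most $2\epsilon t$. Hence the estimator $(z_t-z_{t-r})/r$ has mean squared error at most $C(\epsilon r+\epsilon^2)+2R/r$. Taking $r=\epsilon^{-1/2}$ bounds the optimal error.

The averaged filter has density proportional to $\exp(h(X)\cdot z_t/R)$. Its mean is $\mathfrak m(z_t)$, where $\mathfrak m(z)=\alpha(|z|/R)\,z/|z|$. As $|z|\to\infty$, we have $|\mathfrak m|\to1$ and $D\mathfrak m\to0$. Also $|z_t|\to\infty$ in probability, because $z_t$ contains an independent Gaussian summand of variance $Rt$. Thus, for fixed $r$,
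$$
\mathfrak m(z_t)-\mathfrak m(z_{t-r})\to0\quad\text{in }L^2 .
$$

Given the entire past at time $t-r$, the conditional mean of $e^{ix_t}$ is $e^{ix_{t-r}}(e^{r\mathcal A}1)(y_{t-r})$, where $\mathcal A=\epsilon^{-1}\partial_y^2+i\cos y$. This operator generates a compact contraction semigroup on $L^2(\mathbb T)$. It has no imaginary eigenvalue, since a corresponding eigenfunction would have to be constant. So $e^{r\mathcal A}1\to0$ in $L^2$ as $r\to\infty$.

Letting $t\to\infty$ and then $r\to\infty$ gives $\mathbb E[\mathfrak m(z_t)\cdot h(x_t)]\to0$. The mean squared error therefore tends to $2$. ∎

*Proof of Proposition 4.2.* The true marginal $\mu$ has density proportional to $1/c$. The model $dX=\sqrt\epsilon\,c(X)\,dW$ has invariant law $\nu$ with density proportional to $1/c^2$. By the strict Cauchy–Schwarz inequality, $q=\mu(h)-\nu(h)>0$.

Solve $\frac12c^2\psi''=\nu(h)-h$ on the circle. Under the model,
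$$
z_T-\nu(h)T=\frac{\psi(X_0)-\psi(X_T)}{\epsilon}+\frac1{\sqrt\epsilon}\int_0^Tc\,\psi'\,dW+\sqrt R\,V_T .
$$
For $\theta>0$, this gives
$$
\log\mathbb E_{\mathbb Q}e^{\theta z_T}\le\theta\nu(h)T+\frac{C\theta}\epsilon+\frac{\theta^2}2\Big(R+\frac C\epsilon\Big)T .
$$
Use the entropy inequality
$$
\mathcal D(\mathbb P^z\|\mathbb Q^z)\ge\theta\,\mathbb E_{\mathbb P}z_T-\log\mathbb E_{\mathbb Q}e^{\theta z_T}
$$
with $\theta=q/(R+C/\epsilon)$. By (A.1), $\Delta\ge Rq^2/(R+C/\epsilon)\ge c_0\epsilon$. ∎

*Proof of Theorem 4.3.* Substitution in the forward equation shows that $e^{-U(x)/\epsilon}$ is invariant for (4.2). For $p=U'(x)$, the frozen invariant density is proportional to $e^{-p\cos y}$, so $\bar f=-\alpha(p)$. Solving the Poisson equation gives $a(x)=\mathsf a(p)$, where
$$
\mathsf a(p)=\frac{2}{I_0(p)}\,\frac1{2\pi}\int_0^{2\pi}J(y)^2e^{p\cos y}\,dy,\qquad J(y)=\int_0^y\big(\cos y'+\alpha(p)\big)e^{-p\cos y'}\,dy' .
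$$
The function $\mathsf a$ is positive and even. For small $p$,
$$
\alpha=\frac p2-\frac{p^3}{16}+O(p^5),\qquad J=\sin y-\frac p4\sin2y-\frac{p^2}6\sin^3y+O(p^3),\qquad \mathsf a=1-\frac9{16}p^2+O(p^4).
$$
Hence $\Psi=2\alpha/\mathsf a$ is odd, is positive for $p>0$, and satisfies $\Psi(p)=p+\frac7{16}p^3+O(p^5)$. In particular, it is not linear.

Choose $p_1,p_2>0$ and $x_*\in(0,\pi)$ with
$$
\frac{p_2}{p_1}<\frac{x_*}{\pi-x_*}<\frac{\Psi(p_2)}{\Psi(p_1)} .
$$
Let $U'$ be smooth, odd and $2\pi$-periodic, positive on $(0,x_*)$ and negative on $(x_*,\pi)$. Choose it as a bounded, sufficiently close $L^1$ approximation to the step function with values $p_1$ and $-p_2$ on these intervals.

Both $U$ and $\tilde U(x)=\int_0^x\Psi(U')$ are even and periodic, and their only local minima are $0$ and $\pi$. The choice of $x_*$ gives
$$
U(0)<U(\pi),\qquad \tilde U(\pi)<\tilde U(0).
$$
The first inequality shows that $\mu_\epsilon\to\delta_0$.

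Put $\Phi_\epsilon(x)=-\int_0^x2b_\epsilon/a_\epsilon$. The reduced model has invariant density proportional to
$$
\frac1{a_\epsilon(x)}\int_x^{x+2\pi}\exp\Big(\frac{\Phi_\epsilon(x')-\Phi_\epsilon(x)}{\epsilon}\Big)\,dx' .
$$
Since $\Phi_\epsilon\to\tilde U$ uniformly on $[0,4\pi]$, this expression equals $\exp\big((\max\tilde U-\tilde U(x)+o(1))/\epsilon\big)$, uniformly in $x$. The invariant law therefore concentrates at the minimum of $\tilde U$, which is $\pi$. ∎
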